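\documentclass[a4paper,twoside]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[unicode]{hyperref}

\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{coro}[subsection]{Corollary}
\newtheorem{lemm}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{nota}{Notation}
\newtheorem{rema}[subsection]{Remark}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Qb}{\breve{\mathbf{Q}}_p}
\newcommand{\Zt}{\widetilde{Z}_\Delta}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Spa}{\mathsf{Spa}}
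\DeclareMathOperator{\Spd}{\mathsf{Spd}}
\DeclareMathOperator{\Div}{\mathsf{Div}}
\DeclareMathOperator{\Bun}{\mathsf{Bun}}
\DeclareMathOperator{\Rep}{\mathbf{Rep}}
\DeclareMathOperator{\Loc}{\mathbf{Loc}}
\DeclareMathOperator{\Gal}{\mathsf{Gal}}
\DeclareMathOperator{\GL}{\mathsf{GL}}
\DeclareMathOperator{\SL}{\mathsf{SL}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Lie}{\mathsf{Lie}}
\DeclareMathOperator{\Ad}{\mathsf{Ad}}
\DeclareMathOperator{\Frac}{\mathsf{Frac}}
\DeclareMathOperator{\HH}{\mathsf{H}}
\newcommand{\cf}{\textit{cf }}
\newcommand{\ie}{\textit{i.e. }}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title[$p$-adic local systems on products of diamonds]{$p$-adic local systems on products of diamonds and the failure of Drinfeld's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W_K$ be the Weil group of a $p$-adic field $K$, and $\Delta$ a finite set with at least two elements. By Drinfeld's lemma, the finite \'etale covers of the diamond $Z_\Delta=(\Div^1_K)^\Delta$, hence also its $\ZZ_p$-local systems, come from the group $W_K^\Delta$. We show that this is false for $\QQ_p$-local systems, even irreducible ones. If $G$ is a linear algebraic group over $\QQ_p$, we prove that all $G(\QQ_p)$-torsors on $Z_\Delta$ come from $W_K^\Delta$ if and only if the split tori of $G$ are central in its neutral component. We also determine, for $K$ large, the connected reductive groups that occur as geometric monodromy groups: they are the semisimple groups without anisotropic factor. The local systems are obtained by modifying a trivial bundle at two points of the Fargues-Fontaine curve, and their monodromy is computed in a multivariable period ring.
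\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a $p$-adic field $K$, with Weil group $W_K$, and a finite set $\Delta$. The diamond $\Div^1_K$ of degree one divisors on the Fargues-Fontaine curve carries a canonical $W_K$-torsor. Every continuous representation of $W_{K,\Delta}:=W_K^\Delta$ thus provides a local system on the product $Z_\Delta:=(\Div^1_K)^\Delta$. Drinfeld's lemma, for a given ring of coefficients, is the assertion that there are no others. It is in this sense that $W_{K,\Delta}$ is called the fundamental group of $Z_\Delta$.

For finite \'etale covers, this local analogue of a result of Drinfeld (\cite{Dr}) is due to Scholze and Weinstein (\cite[Theorem 16.3.1]{SW}, \cf also \cite{W}, \cite{FF} and \cite{CKZ}). Fargues and Scholze proved it for all discrete rings of coefficients killed by an integer prime to $p$ (\cite[Proposition IV.7.3]{FS}), and it is one of the ingredients in their construction of $L$-parameters. The case of finite covers implies that of $\ZZ_p$-local systems. The corresponding representations of products of Galois groups have been studied through $(\varphi,\Gamma)$-modules in \cite{Z}, \cite{PZ} and \cite{CKZ}, and through Sen theory and period rings in \cite{BCM}. These results leave open the case of $\QQ_p$-local systems, which need not have a lattice (the one attached to the reciprocity map $W_{\QQ_p}\to\QQ_p^\times$ has none). For products of varieties over a finite field, Drinfeld's lemma does hold with rational coefficients, both $\ell$-adic (\cite{HRS}) and $p$-adic (\cite{KX}). As far as we know, the question had not been decided for $Z_\Delta$.

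In this article, we answer it in the negative as soon as $\#\Delta\geq2$, and we measure the failure in two ways. We find all the linear algebraic groups $G$ over $\QQ_p$ such that Drinfeld's lemma holds for $G(\QQ_p)$-torsors. We also find, for $K$ large enough, all the connected reductive groups that arise as the part of the monodromy of a local system that $W_{K,\Delta}$ does not account for.

\medskip

Some comments on the origin of the methods are in order. That a $p$-adic space without finite \'etale covers may carry nontrivial $\QQ_p$-local systems was observed by de Jong, for the projective line (\cite{dJ}). To construct a local system by modifying a bundle on the Fargues-Fontaine curve, and then to use the openness of the trivial locus, is the standard procedure for period domains and shtukas (\cite{KL}, \cite{SW}, \cite{FS}). The modification we use, along two opposite filtrations at two points, imitates Simpson's twistor bundle of a Hodge structure (\cite{Si}). Finally, we compute Galois invariants in a completed tensor product one factor at a time, as is done for other rings in \cite{Z} and \cite[\S3.1]{BCM}.

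\medskip

The article is organized as follows. The second section contains the notations and the results on diamonds that we use. In the third section we call a torsor on $Z_\Delta$ \emph{geometrically constant} when it comes from $W_{K,\Delta}$. We prove that all $G(\QQ_p)$-torsors have this property when the split tori of $G$ are central in its neutral component $G^\circ$ (theorem \ref{theopositive}). We then define the geometric monodromy group of a local system, which is trivial exactly in the geometrically constant case. In the fourth section we compute the period ring $\B_\Delta$ of the canonical $W_{K,\Delta}$-torsor, and bound the eigenspaces of inertia in it (corollary \ref{coroeigen}). The fifth section contains the main results, for $\#\Delta\geq2$. We first construct explicit local systems of rank two that are not geometrically constant (proposition \ref{propranktwo}). This gives the converse of theorem \ref{theopositive}: Drinfeld's lemma holds for $G(\QQ_p)$-torsors \emph{if and only if} the split tori of $G$ are central in $G^\circ$ (theorem \ref{theocriterion}). We then attach a $G(\QQ_p)$-torsor to each cocharacter of a reductive group $G$ which is defined over $K$ and close to a rational one, and we compute its monodromy. The outcome is theorem \ref{theomonodromy}: if $K/\QQ_p$ is Galois of degree at least $\dim G$, a connected reductive group $G$ is a geometric monodromy group \emph{if and only if} it is semisimple without anisotropic factor. If such a group is nontrivial, it is realized by uncountably many torsors. It follows that, for every $K$, Drinfeld's lemma fails for irreducible local systems, and also for infinite \'etale covers (corollary \ref{corofinal}).

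\begin{rema}
We do not classify all the $\QQ_p$-local systems on $Z_\Delta$. The examples below have no $\ZZ_p$-lattice, so they do not conflict with the equivalences of categories in \cite{Z}, \cite{PZ} and \cite{CKZ}.
\end{rema}

\section{Notations}

Let $K$ be a finite extension of $\QQ_p$, $C$ the completion of an algebraic closure of $K$, $C^\flat$ its tilt and $k$ its residue field. Put $\Qb=\mathsf{W}(k)\big[\frac1p\big]$ and $\breve{K}=K\Qb$. Let $I_K\subset W_K$ be the inertia subgroup and $\chi$ the cyclotomic character. An element $w\in W_K$ acts on $k$ by $a\mapsto a^{p^{\deg(w)}}$, for some $\deg(w)\in\ZZ$. We let it act $k$-linearly on $C^\flat$ through $w\circ\mathrm{Frob}^{-\deg(w)}$.

We work on the v-site of perfectoid spaces over $k$, and products are taken over $k$. A topological space, such as a locally profinite group $\mathcal{G}$, is identified with the sheaf of continuous maps to it. This gives a meaning to $\mathcal{G}$-torsors. A \emph{local system} is a sheaf of $\QQ_p$-modules that is locally free of finite rank. Algebraic groups are linear, and they are defined over $\QQ_p$, as are their subgroups and representations, unless otherwise stated. An \emph{anisotropic factor} of a semisimple group is an almost simple normal subgroup that contains no nontrivial split torus.

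\medskip

We have $\Div^1_K=\Spa(C^\flat)/W_K$ (\cf \cite[\S IV.7]{FS}). Let $\Delta$ be a nonempty finite set and $\delta=\#\Delta$. We assume that $\Delta=\{1,\ldots,\delta\}$, and put
$$\Zt=\Spa(C^\flat)^\Delta,\qquad Z^\prime_\Delta=\Spa(C^\flat)\times(\Div^1_K)^{\Delta\setminus\{1\}},\qquad Z_\Delta=(\Div^1_K)^\Delta.$$
Then $\Zt$ is a perfectoid space, and there are surjections $\Zt\to Z^\prime_\Delta\to Z_\Delta$ whose composite is a $W_{K,\Delta}$-torsor. Put $I_{K,\Delta}=I_K^\Delta$. If $\alpha\in\Delta$, we denote by $W_{K,\alpha}$ and $I_{K,\alpha}$ the factors of index $\alpha$ in $W_{K,\Delta}$ and $I_{K,\Delta}$.

\begin{prop}\label{propZ}
(\cf \cite[Theorem 19.5]{Sch} and \cite[Propositions II.1.21 \& IV.7.3]{FS})
\begin{itemize}
\item[(i)] The topological space $\abs{\Zt}$ is connected.
\item[(ii)] The diamond $Z^\prime_\Delta$ is quasi-compact and quasi-separated.
\item[(iii)] Let $R$ be a discrete ring killed by a prime $\ell\neq p$. Every locally free sheaf of $R$-modules of finite rank on $Z^\prime_\Delta$ becomes constant on $\Zt$.
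\end{itemize}
\end{prop}

If $S$ is a perfectoid space over $k$, let $X_S=Y_S/\varphi^{\ZZ}$ be the relative Fargues-Fontaine curve \emph{for the field $\QQ_p$}. The adic space $Y_S$ lies over $\Qb$, and its diamond is $S\times\Spd\Qb$. The base change $Y_S\times_{\Qb}C$ is perfectoid, with tilt $S\times\Spa(C^\flat)$ (\cf \cite[\S II.1]{FS}). When $S$ is a geometric point, we have $\HH^0(X_S,\OO)=\QQ_p$, line bundles on $X_S$ are classified by their degree, and principal divisors have degree $0$ (\cf \cite{FF} and \cite[\S II.2]{FS}).

\begin{prop}\label{propcurve}
(\cf \cite{KL} and \cite[Proposition II.2.5, Corollary II.2.20 \& Theorem III.2.4]{FS})
\begin{itemize}
\item[(i)] Let $\EE$ be a vector bundle on $X_S$ which is trivial at each geometric point of $S$. Then $\VV\colon S^\prime\mapsto\HH^0(X_{S^\prime},\EE)$ is a local system on $S$, we have $\EE=\VV\otimes_{\QQ_p}\OO$, and the sheaf associated to $S^\prime\mapsto\HH^1(X_{S^\prime},\EE)$ is zero.
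\item[(ii)] Let $G$ be a connected reductive group and $\Bun_G$ the stack of $G$-bundles on the curve. The locus $\Bun_G^1$ of bundles that are trivial at each geometric point is open, and it is the classifying stack of $G(\QQ_p)$.
\end{itemize}
\end{prop}

\begin{nota}
(1) A map $S\to\Div^1_K$ defines a relative Cartier divisor of degree one on $X_S\otimes_{\QQ_p}K$. The latter maps isomorphically onto a relative Cartier divisor $D$ on $X_S$, so that $\OO_D$ is a $K$-algebra. A map $S\to Z_\Delta$ thus defines divisors $(D_\alpha)_{\alpha\in\Delta}$ on $X_S$.

\noindent
(2) For the projection $\Spa(C^\flat)\to\Div^1_K$, the divisor $D$ is the point $\infty$ of $X_{C^\flat}$ with completed local ring $\B_{\dR}^+$. It is cut out by Fontaine's element $t=\log[\varepsilon]\in\OO(Y_{C^\flat})^{\varphi=p}$. For the action fixed above, we have $w(t)=\chi(w)p^{-\deg(w)}t$.

\noindent
(3) We fix a geometric point $x$ of $\Zt$ at which the $D_\alpha$ are pairwise distinct. It exists because $X_{C^\flat}$ has infinitely many classical points, all with algebraically closed residue field.
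\end{nota}

\section{Geometrically constant torsors}

\subsection{Groups whose split tori are central}

\begin{defi}
A torsor or a local system on $Z_\Delta$ or on $Z^\prime_\Delta$ is \emph{geometrically constant} if its pullback to $\Zt$ is trivial.
\end{defi}

\begin{lemm}\label{lemmconstant}
Let $\mathcal{G}$ be a locally profinite group.
\begin{itemize}
\item[(i)] A $\mathcal{G}$-torsor on $Z_\Delta$ is geometrically constant if and only if it is the pushout of $\Zt$ by a continuous homomorphism $W_{K,\Delta}\to\mathcal{G}$. The functor $\VV\mapsto\HH^0(\Zt,\VV)$ is an equivalence between geometrically constant local systems on $Z_\Delta$ and finite dimensional continuous $\QQ_p$-representations of $W_{K,\Delta}$. A sub-local system of a geometrically constant local system is geometrically constant.
\item[(ii)] Let $\mathcal{H}$ be a closed subgroup of $\mathcal{G}$. An $\mathcal{H}$-torsor is geometrically constant as soon as its pushout to $\mathcal{G}$ is.
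\item[(iii)] A $\mathcal{G}$-torsor $P$ is geometrically constant as soon as $P/\mathcal{U}$ is constant on $\Zt$ for all $\mathcal{U}$ in a fundamental system of compact open subgroups.
\end{itemize}
\end{lemm}

\begin{proof}
By proposition \ref{propZ} (i), a continuous map from $\abs{\Zt}$ to a totally disconnected space is constant. For (i), apply this to the descent datum $\abs{\Zt}\times W_{K,\Delta}\to\mathcal{G}$, to the matrix of a morphism, and to the map to a Grassmannian defined by a sub-local system. In (ii), a trivialization of the pushout on $\Zt$ identifies the $\mathcal{H}$-torsor with a subsheaf of $\Zt\times\mathcal{G}$. This subsheaf is given by a continuous map $\abs{\Zt}\to\mathcal{G}/\mathcal{H}$, so it is of the form $\Zt\times g\mathcal{H}$. In (iii), a point of $P$ above $x$ determines a unique section of each $P/\mathcal{U}$ on $\Zt$. These sections are compatible, and define a section of $P=\varprojlim P/\mathcal{U}$.
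\end{proof}

\begin{lemm}\label{lemmelliptic}
Let $G$ be an algebraic group with no nontrivial split torus. Every compact subset of $G(\QQ_p)$ lies in a compact open subgroup.
\end{lemm}

\begin{proof}
Let $G=U\rtimes L$ be a Levi decomposition. The reductive group $L^\circ$ is anisotropic, so $L(\QQ_p)$ is compact (\cf \cite{Pr}). The given subset thus lies in $\Omega\cdot L(\QQ_p)$, where $\Omega$ is a compact neighborhood of $1$ in $U(\QQ_p)$ which is stable under conjugation by $L(\QQ_p)$. As $U$ is unipotent, $\Omega$ generates a compact open subgroup $\mathcal{U}$ of $U(\QQ_p)$, and $\mathcal{U}\rtimes L(\QQ_p)$ has the required property.
\end{proof}

\begin{theo}\label{theopositive}
Let $G$ be an algebraic group whose split tori are all central in $G^\circ$. Every $G(\QQ_p)$-torsor on $Z_\Delta$ is geometrically constant.
\end{theo}

\begin{proof}
The group $G$ has a largest split torus $T$. It is normal, and $G/T$ has no nontrivial split torus. Let $P$ be the pullback of the torsor to $Z^\prime_\Delta$.

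\noindent
$\bullet$ By proposition \ref{propZ} (ii), $P$ is trivialized by a v-cover $S\to Z^\prime_\Delta$ with $S$ affinoid, and $S\times_{Z^\prime_\Delta}S$ is quasi-compact. The cocycle $\abs{S\times_{Z^\prime_\Delta}S}\to G(\QQ_p)$ that defines $P$ thus has compact image. By lemma \ref{lemmelliptic}, it has values in the inverse image $\mathcal{H}\subset G(\QQ_p)$ of a compact open subgroup of $(G/T)(\QQ_p)$. It is therefore enough to show that $\mathcal{H}$-torsors on $Z^\prime_\Delta$ are geometrically constant.

\noindent
$\bullet$ Let $\Lambda$ be the set of the $\lambda(p)$, where $\lambda$ runs among the cocharacters of $T$. This is a discrete normal subgroup of $\mathcal{H}$. It is cocompact in $T(\QQ_p)$, so $\mathcal{H}/\Lambda$ is profinite. Let $\nu\colon G^\circ(\QQ_p)\to\ZZ^r$ be given by the valuations of a basis of the group of $\QQ_p$-rational characters of $G^\circ$. Its kernel $\mathcal{N}$ is open and normal in $G(\QQ_p)$. As $T$ is split and central in $G^\circ$, it maps with finite kernel to the largest split torus quotient of $G^\circ$, so that $\nu$ is injective on $\Lambda$. Write $\mathcal{H}\cap G^\circ(\QQ_p)=\Lambda\Omega$ with $\Omega$ compact. As $\nu(\Omega)$ is finite, $\mathcal{H}\cap\mathcal{N}$ is covered by finitely many translates of $\Omega$, hence is compact. Put $\Gamma=\mathcal{H}/(\mathcal{H}\cap\mathcal{N})$. The homomorphism
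$$\mathcal{H}\to(\mathcal{H}/\Lambda)\times\Gamma$$
is injective and proper, so it is a closed embedding. By lemma \ref{lemmconstant} (ii), it remains to treat torsors under $\mathcal{H}/\Lambda$ and under $\Gamma$.

\noindent
$\bullet$ Let $\ell\neq p$ be a prime. A discrete group that has a subgroup $A\simeq\ZZ^s$ of finite index $n$ embeds in $\GL_n(\FF_\ell[A])$, through its regular representation. Torsors on $Z^\prime_\Delta$ under such a group are geometrically constant, by proposition \ref{propZ} (iii) and lemma \ref{lemmconstant} (ii). This applies to $\Gamma$. It also applies to the finite quotients of $\mathcal{H}/\Lambda$, and we conclude by lemma \ref{lemmconstant} (iii).
\end{proof}

\subsection{Monodromy groups}

\begin{lemm}\label{lemmtannaka}
The category $\Loc(Z_\Delta)$ of local systems on $Z_\Delta$ is neutral Tannakian over $\QQ_p$, and each geometric point provides a fiber functor.
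\end{lemm}

\begin{proof}
We first show that a section $s$ of a local system that vanishes at one geometric point is zero. The completion of $\breve{K}(\pi^{1/p^\infty})$, for $\pi$ a uniformizer of $K$, has tilt $k(\!(u^{1/p^\infty})\!)$. The map $\Zt\to Z_\Delta$ thus factors through a surjection onto
$$Z^{\prime\prime}=\Spa(C^\flat)\times\Spa\big(k(\!(u^{1/p^\infty})\!)\big)^{\Delta\setminus\{1\}},$$
which is connected, and is the diamond of a product of punctured open discs over $C^\flat$. The sheaf of $\ZZ_p$-lattices in the local system is \'etale and surjective over $Z^{\prime\prime}$. It is thus the diamond of a rigid space (\cf \cite[Lemmas 10.13 \& 15.6]{Sch}), and in particular it is locally connected. On this space, the locus where $s$ lies in $p^n$ times the universal lattice is open and closed for all $n$. The zero locus of $s$ is then a union of connected components, hence is open and closed. As \'etale maps are open, the zero locus of $s$ in $Z^{\prime\prime}$ is open and closed as well, which proves the claim.

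Applying this to the exterior powers of a morphism of local systems, we see that such a morphism has constant rank. Its kernel and cokernel are thus local systems, and fibers are exact and faithful. Finally, the endomorphism ring of the unit object is $\QQ_p$ since $Z_\Delta$ is connected.
\end{proof}

\begin{defi}
Let $\VV\in\Loc(Z_\Delta)$. Its \emph{monodromy group} is the group $H\subset\GL(\VV_x)$ of the Tannakian subcategory $\langle\VV\rangle$ that it generates. By lemma \ref{lemmconstant} (i), the geometrically constant objects of $\langle\VV\rangle$ form a tensor subcategory which is stable under duals and subquotients. It is thus equal to $\Rep(H/M)$ for a unique normal subgroup $M$ of $H$ (\cf \cite[\S2]{DM}). We call $M$ the \emph{geometric monodromy group} of $\VV$.
\end{defi}

The local system $\VV$ is geometrically constant if and only if $M=1$. In that case, $H$ is the Zariski closure of the image of $W_{K,\Delta}$. If $P$ is a $G(\QQ_p)$-torsor with a point above $x$, its monodromy groups are those of the local system attached to a faithful representation of $G$. They are subgroups of $G$ that do not depend on this representation.

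\begin{lemm}\label{lemmreduction}
A local system $\VV$ with monodromy group $H$ is induced by an $H(\QQ_p)$-torsor.
\end{lemm}

\begin{proof}
Identify $\VV_x$ with $\QQ_p^n$. By Chevalley's theorem, $H$ is the stabilizer of a line in a representation $V$ of $\GL_n$. This line corresponds to a sub-local system $\LL$ of the local system attached to $V$. Let $P$ be the torsor of bases of $\VV$. The position of $\LL$ with respect to a basis defines a continuous and equivariant map $\abs{P}\to\mathbf{P}(V)(\QQ_p)$. Two fiber functors on $\langle\VV\rangle$ become isomorphic over $\overline{\QQ}_p$, so this map has values in the $\QQ_p$-points of the orbit $\GL_n/H$. The orbits of $\GL_n(\QQ_p)$ in $(\GL_n/H)(\QQ_p)$ are open, and $Z_\Delta$ is connected: the map has values in $\GL_n(\QQ_p)/H(\QQ_p)$. The inverse image of the base point is the required torsor.
\end{proof}

\begin{coro}\label{coronecessary}
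A connected reductive quotient of a geometric monodromy group is semisimple without anisotropic factor.
\end{coro}

\begin{proof}
Let $M\subset H$ be as above, $U$ the unipotent radical of $H$, and $H_0\subset H/U$ the product of the isotropic almost simple factors of the derived group of $(H/U)^\circ$. It is normal in $H/U$, and the quotient $(H/U)/H_0$ satisfies the hypothesis of theorem \ref{theopositive}. By this theorem and lemma \ref{lemmreduction}, the representations of this quotient give geometrically constant local systems. This means that $M/(M\cap U)$ is a normal subgroup of $H_0$. Its neutral component is thus a product of isotropic almost simple groups. As $M\cap U$ is unipotent, it surjects onto every connected reductive quotient of $M$.
\end{proof}

\section{A multivariable period ring}

\begin{nota}
Put $\B_\Delta=\OO(Y_{\Zt})$. This is a $\Qb$-algebra, endowed with a Frobenius $\varphi$ and an action of $W_{K,\Delta}$. For $\alpha\in\Delta$, we denote by $t_\alpha\in\B_\Delta^{\varphi=p}$ the pullback of $t$ by the projection of index $\alpha$. It cuts out $D_\alpha$.

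\noindent
Let $\widetilde{p}=(p,p^{1/p},\ldots)\in C^\flat$. If $r\geq2$ is an integer, let $A_r$ be the Banach $\Qb$-algebra of functions on the affinoid of $Y_{C^\flat}$ defined by $\abs{p}^r\leq\abs{[\widetilde{p}]}$ and $\abs{[\widetilde{p}]}^r\leq\abs{p}$. The group $I_K$ acts on $A_r$. Denote by $A_{r,\Delta}$ the completed tensor product over $\Qb$ of copies of $A_r$ indexed by $\Delta$.
\end{nota}

As $\Qb$ is discretely valued, every Banach space $M$ over $\Qb$ has an orthonormal basis $(e_j)_{j\in J}$, for an equivalent norm. If $A$ is another Banach space, $A\hotimes M$ is the space of sums $\sum_ja_j\otimes e_j$ with $a_j\to0$. Assume that a group acts on $A$ by continuous linear maps, and trivially on $M$. Writing $(-)^\psi$ for the eigenspace of a character $\psi$, we thus have
\begin{equation}\label{eqeigen}
(A\hotimes M)^\psi=A^\psi\hotimes M.
\end{equation}

\begin{prop}\label{propBDelta}
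The projections induce an $I_{K,\Delta}$-equivariant isomorphism $\B_\Delta\simeq\varprojlim\limits_rA_{r,\Delta}$.
\end{prop}

\begin{proof}
The space $\Zt\times\Spa(C^\flat)$ is the $\delta$-fold fiber product of $\Spa(C^\flat)\times\Spa(C^\flat)$ over the last factor. By untilting over $C$, the perfectoid space $Y_{\Zt}\times_{\Qb}C$ is the $\delta$-fold fiber product of $Y_{C^\flat}\times_{\Qb}C$ over $C$. It is thus the increasing union of the affinoid perfectoid spaces with rings $A_{r,\Delta}\hotimes C$, so that
$$\OO\big(Y_{\Zt}\times_{\Qb}C\big)=\varprojlim\limits_rA_{r,\Delta}\hotimes C.$$
Take invariants under the absolute Galois group of $\Qb$, acting on the factor $C$ only. Its invariants in $C$ are $\Qb$ (\cf \cite{Tate}). By \eqref{eqeigen}, we get $\varprojlim_rA_{r,\Delta}$ on the right. By \eqref{eqeigen} applied to the affinoid open subsets of $Y_{\Zt}$, we get $\B_\Delta$ on the left.
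\end{proof}

\begin{lemm}\label{lemmonevariable}
For each character $\psi\colon I_K\to\QQ_p^\times$, we have $\dim_{\Qb}A_r^\psi\leq1$.
\end{lemm}

\begin{proof}
The rings $A_r$ and $A_r\otimes_{\Qb}\breve{K}$ are principal ideal domains (\cf \cite[Th\'eor\`eme 2.5.1]{FF}, for the fields $\QQ_p$ and $K$). In particular, completion at $\infty$ embeds $\Frac(A_r)$ in $\B_{\dR}$. The quotient $c$ of two nonzero elements of $A_r^\psi$ lies in $\B_{\dR}^{I_K}=\breve{K}$ (\cf \cite{Fo}). The ring $\Qb(c)\otimes_{\Qb}\Qb(c)$ is then contained in the domain $\Frac(A_r)\otimes_{\Qb}\breve{K}$, which forces $c\in\Qb$.
\end{proof}

\begin{coro}\label{coroeigen}
\begin{itemize}
\item[(i)] Let $d\in\NN$ and $\psi\colon I_{K,\Delta}\to\QQ_p^\times$ a character. Then $\dim_{\QQ_p}\big(\B_\Delta^{\varphi=p^d}\big)^\psi\leq1$.
\item[(ii)] Let $\alpha\in\Delta$, $N\in\NN$ and $b\in\B_\Delta$. If $I_{K,\alpha}$ acts on $b$ through $\chi^N$, then $b\in t_\alpha^N\B_\Delta$.
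\end{itemize}
\end{coro}

\begin{proof}
(i) Write $\psi=\prod_\alpha\psi_\alpha$. Applying \eqref{eqeigen} to each factor in turn, we get $A_{r,\Delta}^\psi=\bigotimes_\alpha A_r^{\psi_\alpha}$, which has dimension at most $1$ over $\Qb$ by lemma \ref{lemmonevariable}. By proposition \ref{propBDelta}, the same holds for $\B_\Delta^\psi$. If $b\neq0$ and $cb$ both lie in $\B_\Delta^{\varphi=p^d}$, with $c\in\Qb$, then $\varphi(c)=c$, \ie $c\in\QQ_p$.

\noindent
(ii) By lemma \ref{lemmonevariable}, we have $A_r^{\chi^N}=\Qb t^N$. By \eqref{eqeigen}, the image of $b$ in $A_{r,\Delta}$ is $t_\alpha^Nb_r$ for a unique $b_r\in A_{r,\Delta\setminus\{\alpha\}}$. By uniqueness, the $b_r$ define an element of $\varprojlim_rA_{r,\Delta}=\B_\Delta$.
\end{proof}

\section{Local systems that are not geometrically constant}

In this section we assume that $\delta\geq2$. If $N\in\NN$, there is a $W_{K,\Delta}$-equivariant identification
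\begin{equation}\label{eqsections}
\HH^0\big(X_{\Zt},\OO(ND_1+ND_2)\big)=(t_1t_2)^{-N}\B_\Delta^{\varphi=p^{2N}}.
\end{equation}
An element $f$ of this space restricts to a meromorphic function $f_x$ on the curve $X_x$. As $D_1\neq D_2$ on $X_x$, corollary \ref{coroeigen} (ii) has the following consequence.

\begin{lemm}\label{lemmnopole}
Let $\alpha\in\{1,2\}$. If $f$ is fixed by $I_{K,\alpha}$, then $f_x$ has no pole at $D_\alpha$.
\end{lemm}

\subsection{Extensions of characters}

By proposition \ref{propcurve} (i), the line bundle $\OO(D_2-D_1)$ defines a local system $\LL$ of rank one on $Z_\Delta$. It is generated by $t_1/t_2$ on $\Zt$.

Let $0<j<n$ be integers. On $X_{\Zt}$, let $\tau$ be the function on the divisor $nD_1$ obtained by pullback from the image of $t$ in $\B_{\dR}^+/(t^n)$. It generates the ideal of $D_1$. The Frobenius of $C^\flat$ acts trivially on $X_{C^\flat}$, so that $(w_\alpha)_\alpha\in W_{K,\Delta}$ multiplies $\tau$ by $\chi(w_1)$. The line $\QQ_p\tau$ thus descends to a local system on $Z_\Delta$, that we denote by $\QQ_p(1)$. By proposition \ref{propcurve} (i), we have an exact sequence of sheaves on $Z_\Delta$
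$$0\to\LL^{\otimes n}\to\HH^0\big(\OO(nD_2)\big)\to\HH^0\big(\OO(nD_2)_{|nD_1}\big)\to0.$$
We map $\QQ_p(j)$ to the last term by sending $\tau^{\otimes j}$ to the product of $\tau^j$ and the canonical section $1$ of $\OO(nD_2)$. By pullback, we get an extension of local systems
$$0\to\LL^{\otimes n}\to\VV_{j,n}\to\QQ_p(j)\to0.$$
At a geometric point where $D_1\neq D_2$, the fiber of $\VV_{j,n}$ is the space of meromorphic functions with poles bounded by $nD_2$ whose expansion at $D_1$ lies in $\QQ_p\tau^j$ modulo $\tau^n$.

\begin{prop}\label{propranktwo}
The local system $\VV_{j,n}$ is not geometrically constant.
\end{prop}

\begin{proof}
Assume that it is. The set $\mathcal{A}$ of sections of $\VV_{j,n}$ on $\Zt$ that lift $\tau^{\otimes j}$ is then an affine line over $\QQ_p$, with direction $\QQ_p(t_1/t_2)^n$. The group $W_{K,2}$ fixes $\tau$, so it acts continuously on $\mathcal{A}$ by affine maps. Choose $w\in W_{K,2}$ with $\deg(w)\neq0$. It acts as a dilation of ratio $\big(\chi(w)p^{-\deg(w)}\big)^{-n}$, whose absolute value is not $1$. Let $f$ be its fixed point. The orbit $I_{K,2}\cdot f$ is compact, and it is stable under $w$ and $w^{-1}$ since $w$ normalizes $I_{K,2}$. It is thus reduced to $f$.

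Now $f$ is a section of $\OO(nD_2)$ which is fixed by $I_{K,2}$. By lemma \ref{lemmnopole}, the function $f_x$ has no pole at all, so that $f_x\in\QQ_p$. On the other hand, we have $f_x\equiv\tau^j$ modulo $\tau^n$, so that $f_x$ vanishes at $D_1$ to order exactly $j>0$: contradiction.
\end{proof}

\begin{theo}\label{theocriterion}
Let $G$ be a linear algebraic group over $\QQ_p$. The following are equivalent:
\begin{itemize}
\item[(i)] every $G(\QQ_p)$-torsor on $Z_\Delta$ comes from a continuous homomorphism $W_{K,\Delta}\to G(\QQ_p)$;
\item[(ii)] every split torus of $G$ is central in $G^\circ$.
\end{itemize}
\end{theo}

\begin{proof}
The implication (ii)$\Rightarrow$(i) is theorem \ref{theopositive} and lemma \ref{lemmconstant} (i). Assume that (ii) fails. There is an injective cocharacter $\lambda\colon\GG_m\to G$ that acts nontrivially on $\Lie G$. Replacing it by its inverse if necessary, we find a nonzero $e\in\Lie G$ of weight $m>0$. It is nilpotent in every representation, since it shifts weights. The map $(a,z)\mapsto\exp(ae)\lambda(z)$ is then a closed embedding in $G$ of the group $G_1=\GG_a\rtimes\GG_m$, where $z$ acts on $\GG_a$ by $z^m$.

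Put $\LL^\prime=\LL^{\otimes2}(-1)$. The local system $\VV_{m,2m}(-m)$ is an extension of $\QQ_p$ by $\LL^{\prime\otimes m}$. The pairs made of a generator of $\LL^\prime$ and a lift of $1$ to $\VV_{m,2m}(-m)$ thus form a $G_1(\QQ_p)$-torsor. It is not geometrically constant by proposition \ref{propranktwo}. Neither is its pushout to $G(\QQ_p)$, by lemma \ref{lemmconstant} (ii).
\end{proof}

\subsection{The torsor attached to a cocharacter}

From now on, and up to theorem \ref{theomonodromy}, we assume that $K/\QQ_p$ is Galois, with group $\Sigma$. Let $G$ be a connected reductive group and $\lambda\colon\GG_m\to G$ a cocharacter defined over $\QQ_p$. If $V\in\Rep(G)$, let $V=\bigoplus_iV_i$ be its weight decomposition. Let $P^+$ and $P^-$ be the opposite parabolic subgroups that stabilize the filtrations $(V_{\geq i})_i$ and $(V_{\leq i})_i$, and $U^+$ the unipotent radical of $P^+$. Multiplication $U^+\times P^-\to G$ is an open immersion. We fix a $\Sigma$-stable compact open subgroup $\mathcal{K}$ of $G(K)$ contained in $U^+(K)P^-(K)$.

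If $g\in\mathcal{K}$ and $\sigma,\rho\in\Sigma$, write $\sigma(g)^{-1}\rho(g)=uq$ with $u\in U^+(K)$ and $q\in P^-(K)$, and put $g_{\sigma,\rho}=\sigma(g)u$. This element depends continuously on $g$, and we have
\begin{equation}\label{eqg}
g_{\sigma,\rho}\in\sigma(g)P^+(K)\cap\rho(g)P^-(K),\qquad\eta(g_{\sigma,\rho})=g_{\eta\sigma,\eta\rho}\quad(\eta\in\Sigma).
\end{equation}

Let $S\to Z_\Delta\times\mathcal{K}$ be a map from a perfectoid space. Its second component is a continuous map $g\colon\abs{S}\to\mathcal{K}$, so that $\sigma(g)$ and $g_{\sigma,\rho}$ are sections of $G$ on $X_{S,K}:=X_S\otimes_{\QQ_p}K$. For $\alpha\in\{1,2\}$, the inverse image of $D_\alpha$ in $X_{S,K}$ is a disjoint union $\coprod_{\sigma\in\Sigma}D_{\alpha,\sigma}$. Here $D_{\alpha,1}$ is the divisor given by the map to $\Div^1_K$, and the ideal of $D_{\alpha,\sigma}$ is the image by $\sigma$ of that of $D_{\alpha,1}$. The open subsets
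$$X_{\sigma,\rho}=X_{S,K}\setminus\Big(\bigcup_{\sigma^\prime\neq\sigma}D_{1,\sigma^\prime}\cup\bigcup_{\rho^\prime\neq\rho}D_{2,\rho^\prime}\Big)$$
thus cover $X_{S,K}$. Let $V\in\Rep(G)$, and $N$ a bound for the absolute values of its weights. On $X_{\sigma,\rho}$ we consider the vector bundle
\begin{equation}\label{eqE}
\EE_{\sigma,\rho}(V)=g_{\sigma,\rho}\Big(\bigoplus_iV_i\otimes\OO(iD_{1,\sigma}-iD_{2,\rho})\Big)\subset V\otimes\OO(ND_1+ND_2).
\end{equation}

\begin{lemm}\label{lemmglue}
The sheaves $\EE_{\sigma,\rho}(V)$ glue, and descend to a vector bundle $\EE_g(V)\subset V\otimes\OO(ND_1+ND_2)$ on $X_S$. The functor $V\mapsto\EE_g(V)$ is a $G$-bundle whose formation commutes with base change in $S$.
\end{lemm}

\begin{proof}
If $D$ is an effective divisor, $\bigoplus_iV_i\otimes\OO(iD)$ is stable under $P^+$, and $\bigoplus_iV_i\otimes\OO(-iD)$ is stable under $P^-$. By \eqref{eqg}, we thus have
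\begin{equation}\label{eqlocal}
\EE_{\sigma,\rho}(V)=\begin{cases}\sigma(g)\big(\bigoplus_iV_i\otimes\OO(iD_{1,\sigma})\big)&\text{ outside }D_{2,\rho}\\[1mm]
\rho(g)\big(\bigoplus_iV_i\otimes\OO(-iD_{2,\rho})\big)&\text{ outside }D_{1,\sigma}\end{cases}
\end{equation}
and $\EE_{\sigma,\rho}(V)=V\otimes\OO$ outside both divisors. The intersection $X_{\sigma,\rho}\cap X_{\sigma^\prime,\rho^\prime}$ does not meet the inverse image of $D_1$ if $\sigma\neq\sigma^\prime$, nor that of $D_2$ if $\rho\neq\rho^\prime$. The sheaves therefore agree on overlaps. The resulting subsheaf is stable under $\Sigma$ by \eqref{eqg}, so it descends to $X_S$. Exactness, compatibility with tensor products and compatibility with base change can be checked on each $X_{\sigma,\rho}$, where they follow from \eqref{eqE}.
\end{proof}

\begin{prop}\label{proptrivial}
There is an open neighborhood $\mathcal{U}$ of $1$ in $\mathcal{K}$ such that, for all $g\in\mathcal{U}$, the $G$-bundle $\EE_g$ is trivial at every geometric point of $Z_\Delta$.
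\end{prop}

\begin{proof}
Lemma \ref{lemmglue} provides a map $Z_\Delta\times\mathcal{K}\to\Bun_G$. The bundle $\EE_1$ is the pushout by $\lambda$ of the line bundle $\OO(D_1-D_2)$, which has degree $0$. It is thus trivial at every geometric point. By proposition \ref{propZ} (ii), there is a v-cover $S\to Z_\Delta$ with $S$ affinoid. By proposition \ref{propcurve} (ii), the inverse image of $\Bun_G^1$ in $\abs{S\times\mathcal{K}}=\abs{S}\times\mathcal{K}$ is open. It contains $\abs{S}\times\{1\}$, and $\abs{S}$ is quasi-compact, so it contains $\abs{S}\times\mathcal{U}$ for some $\mathcal{U}$.
\end{proof}

\begin{defi}
Let $g\in\mathcal{U}$. We denote by $P_g$ the $G(\QQ_p)$-torsor on $Z_\Delta$ that corresponds to $\EE_g$ (\cf proposition \ref{propcurve} (ii)). If $V\in\Rep(G)$, the associated local system is $\VV_g(V)\colon S\mapsto\HH^0(X_S,\EE_g(V))$. We choose a point of $P_g$ above $x$, which identifies $\VV_g(V)_x$ with $V$. Put $\mu_g=g\lambda g^{-1}$: this is a cocharacter of $G$ defined over $K$. We say that $g$ is \emph{generic} if $\mu_g$ does not factor through any proper subgroup of $G$ defined over $\QQ_p$.
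\end{defi}

By construction and \eqref{eqsections}, there is an inclusion
\begin{equation}\label{eqinclusion}
\HH^0\big(\Zt,\VV_g(V)\big)\subset V\otimes_{\QQ_p}(t_1t_2)^{-N}\B_\Delta^{\varphi=p^{2N}}
\end{equation}
which is $W_{K,\Delta}$-equivariant for the trivial action on $V$.

\begin{prop}\label{propisom}
Let $g,g^\prime\in\mathcal{U}$. The torsors $P_g$ and $P_{g^\prime}$ are isomorphic if and only if $\mu_g$ and $\mu_{g^\prime}$ are conjugate under $G(\QQ_p)$.
\end{prop}

\begin{proof}
In $V\otimes_{\QQ_p}K$, we have $g_{\sigma,\rho}V_i=\sigma(gV_{\geq i})\cap\rho(gV_{\leq i})$. An element of $G(\QQ_p)$ that conjugates $\mu_g$ to $\mu_{g^\prime}$ thus maps $\EE_g(V)$ to $\EE_{g^\prime}(V)$ for all $V$.

Conversely, an isomorphism $\EE_g\simeq\EE_{g^\prime}$ over $Z_\Delta$ provides, for each $V$ and for $N$ large enough, an element $\gamma_V$ of $\End(V)\otimes(t_1t_2)^{-N}\B_\Delta^{\varphi=p^{2N}}$ which is fixed by $I_{K,\Delta}$. By corollary \ref{coroeigen} (i), the invariants of $I_{K,\Delta}$ in \eqref{eqsections} are the constants, so that $\gamma_V\in\End(V)$. The $\gamma_V$ form a tensor automorphism of the forgetful functor, \ie an element $\gamma\in G(\QQ_p)$. On $X_{x,K}$, formula \eqref{eqlocal} shows that $gV_{\geq i}$ is the set of those $v\in V\otimes K$ such that $v\otimes\OO(iD_{1,1})\subset\EE_g(V)$ near $D_{1,1}$. Hence $\gamma gV_{\geq i}=g^\prime V_{\geq i}$. Using $D_{2,1}$, we get $\gamma gV_{\leq i}=g^\prime V_{\leq i}$ in the same way. This implies that $\gamma\mu_g\gamma^{-1}=\mu_{g^\prime}$.
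\end{proof}

\subsection{Computation of the monodromy}

\begin{prop}\label{proparith}
If $g\in\mathcal{U}$ is generic, the monodromy group of $P_g$ is $G$.
\end{prop}

\begin{proof}
Let $H\subset G$ be this group. It is the stabilizer of a line $L$ in some $V\in\Rep(G)$, and $L$ is the fiber at $x$ of a sub-local system of $\VV_g(V)$. The latter is geometrically constant, by theorem \ref{theopositive} for the group $\GG_m$. Let $s$ be a generator of its sections on $\Zt$. The group $I_{K,\Delta}$ acts on $s$ through a character. By \eqref{eqinclusion} and corollary \ref{coroeigen} (i), the coordinates of $s$ in a basis of $V$ are proportional over $\QQ_p$. We thus have $s=v\otimes f$, with $v\in V\setminus\{0\}$ and $f$ in the space \eqref{eqsections}.

The bundle $\EE_g(V)$ is trivial on $X_x$, so its nonzero section $s_x$ vanishes nowhere. Write $g^{-1}v=\sum_iv_i$ with $v_i\in V_i\otimes K$, and let $a$ (resp. $b$) be the smallest (resp. largest) index such that $v_i\neq0$. By \eqref{eqlocal} with $\sigma=\rho=1$, the function $f_x$ has order $-a$ at $D_1$ and order $b$ at $D_2$. It has neither zero nor pole elsewhere, since $\EE_g(V)=V\otimes\OO$ outside $D_1\cup D_2$. A principal divisor has degree $0$, so that $a=b$. This means that the line $V^\prime=\QQ_pv$ is stable under $\mu_g$, after extending scalars to $K$.

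The stabilizer of $V^\prime$ in $G$ is defined over $\QQ_p$. As $g$ is generic, it is equal to $G$. The image of $s_x$ in $\EE_g(V/V^\prime)$ is zero, so that $s_x\in\VV_g(V^\prime)_x=V^\prime$. Hence $L=V^\prime$, and $H=G$.
\end{proof}

\begin{prop}\label{propgeom}
Assume that $G$ is semisimple, and that $\lambda$ has a nontrivial projection to each simple factor of the adjoint group of $G$.
\begin{itemize}
\item[(i)] If $g\in\mathcal{U}$ is generic, the geometric monodromy group of $P_g$ is $G$.
\item[(ii)] If $[K:\QQ_p]\geq\dim G$, the set of generic elements of $\mathcal{U}$ has nonempty interior.
\end{itemize}
\end{prop}

\begin{proof}
(i) By proposition \ref{proparith}, the geometric monodromy group $M$ is normal in $G$. Assume that $M\neq G$. Then $G/M$ has a quotient $G^\prime$ which is adjoint and simple over $\QQ_p$. Put $V=\Lie G^\prime$. The local system $\VV_g(V)$ is geometrically constant, with monodromy group $G^\prime$. It is thus given by a homomorphism $W_{K,\Delta}\to G^\prime(\QQ_p)$ with Zariski dense image. The Zariski closures of the images of $W_{K,1}$ and $W_{K,2}$ are normal subgroups of $G^\prime$ that commute with each other. As $G^\prime$ is not commutative and has no normal subgroup other than $1$ and itself, one of them is trivial. There is thus $\alpha\in\{1,2\}$ such that $W_{K,\alpha}$ acts trivially on $\HH^0(\Zt,\VV_g(V))$.

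By \eqref{eqinclusion} and lemma \ref{lemmnopole}, the restrictions of these sections to $X_x$ have no pole at $D_\alpha$. They generate $\EE_g(V)$ on $X_x$, so that $\EE_g(V)\subset V\otimes\OO$ near $D_\alpha$. This contradicts \eqref{eqlocal}, because $\lambda$ has both positive and negative weights on $\Lie G^\prime$.

\noindent
(ii) Put $h=\mathrm{d}\lambda(1)\in\Lie G$. The span of the orbit of $h$ under $G(\overline{\QQ}_p)$ is an ideal defined over $\QQ_p$. By the hypothesis on $\lambda$, it is the whole Lie algebra. As $\#\Sigma\geq\dim G$, the families $(g_\sigma)_{\sigma\in\Sigma}$ such that the $\Ad(g_\sigma)h$ span the Lie algebra form a nonempty Zariski open subset of $G^\Sigma$. The Weil restriction $\mathrm{Res}_{K/\QQ_p}G_K$ is smooth and connected, so the open subset $\mathcal{U}$ of its $\QQ_p$-points is Zariski dense. This means that the image of $\mathcal{U}$ by $g\mapsto(\sigma(g))_\sigma$ is Zariski dense in $G_K^\Sigma$. The set of those $g\in\mathcal{U}$ such that the conjugates $\sigma(\Ad(g)h)$ span $(\Lie G)\otimes K$ is therefore open and nonempty. For such a $g$, a subgroup defined over $\QQ_p$ through which $\mu_g$ factors has Lie algebra $\Lie G$, hence is equal to $G$.
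\end{proof}

\begin{theo}\label{theomonodromy}
Let $G$ be a nontrivial connected reductive group over $\QQ_p$. Assume that $K/\QQ_p$ is Galois, of degree at least $\dim G$. The following are equivalent:
\begin{itemize}
\item[(i)] $G$ is a quotient of the geometric monodromy group of a local system on $Z_\Delta$;
\item[(ii)] $G$ is semisimple without anisotropic factor;
\item[(iii)] there are uncountably many pairwise non isomorphic $G(\QQ_p)$-torsors on $Z_\Delta$ whose geometric monodromy group is $G$.
\end{itemize}
\end{theo}

\begin{proof}
The implication (iii)$\Rightarrow$(i) is obvious, and (i)$\Rightarrow$(ii) is corollary \ref{coronecessary}. Assume (ii). We can choose $\lambda$ as in proposition \ref{propgeom}, and we get a nonempty open set of elements $g\in\mathcal{U}$ such that $P_g$ has geometric monodromy group $G$. Let $G_\lambda$ be the centralizer of $\lambda$. The corresponding $\mu_g$ fill an open subset of $(G/G_\lambda)(K)$, which is a $\QQ_p$-analytic manifold of dimension $[K:\QQ_p]\dim(G/G_\lambda)\geq2\dim G$. An orbit of $G(\QQ_p)$ in this manifold is a countable union of nowhere dense compact subsets. By Baire's theorem, the $\mu_g$ meet uncountably many orbits. We conclude by proposition \ref{propisom}.
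\end{proof}

\begin{coro}\label{corofinal}
Let $K$ be any finite extension of $\QQ_p$.
\begin{itemize}
\item[(i)] There is an irreducible local system on $Z_\Delta$ that does not come from a representation of $W_{K,\Delta}$.
\item[(ii)] There is a separated \'etale cover of $Z_\Delta$, locally constant for the v-topology, that does not come from a $W_{K,\Delta}$-set.
\end{itemize}
\end{coro}

\begin{proof}
(i) Let $K^\prime$ be a Galois extension of $\QQ_p$ containing $K$, of finite degree at least $3$. The map $\pi\colon(\Div^1_{K^\prime})^\Delta=\Zt/W_{K^\prime,\Delta}\to Z_\Delta$ is finite \'etale. By theorem \ref{theomonodromy}, its source carries a local system $\VV$ of rank two with geometric monodromy group $\SL_2$. It is irreducible, not geometrically constant, and a quotient of $\pi^*\pi_*\VV$. If all the Jordan-H\"older factors of $\pi_*\VV$ were geometrically constant, the same would hold for those of $\pi^*\pi_*\VV$ by lemma \ref{lemmconstant} (i), hence for $\VV$.

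\noindent
(ii) Let $P$ be the torsor of bases of $\VV_{1,2}$. By proposition \ref{propranktwo} and lemma \ref{lemmconstant} (iii), its quotient by some compact open subgroup of $\GL_2(\QQ_p)$ is not constant on $\Zt$. This quotient is separated and \'etale over $Z_\Delta$ (\cf \cite[Lemma 10.13]{Sch}).
\end{proof}

\medskip

\noindent
Question: Does theorem \ref{theomonodromy} hold without the hypothesis on $K$, for instance when $K=\QQ_p$?

\end{document}
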